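# Linearity of homological shifts of cover ideals: holes and dumbbells are the only obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Cohen–Macaulay very well-covered graphs whose cover ideals have only linear homological shift ideals. There are exactly two families of obstructions. For bipartite graphs we also characterize homological linear quotients, for every power of the cover ideal. For clique-whiskered graphs we give an exact criterion for linearity, and show that there the answer can depend on the field.

## 1. Introduction

For a monomial ideal $I$ over a field, $\mathrm{HS}_k(I)$ is generated by the monomials whose exponents are the $k$-th multigraded shifts of $I$ [HMRZ]. We say that $I$ has a *homological linear resolution*, or *homological linear quotients*, if every $\mathrm{HS}_k(I)$ has the corresponding property. The zero ideal counts as having both. We write $J(H)$ for the cover ideal of a graph $H$, and $W(G)$ for $G$ with a whisker at every vertex. CM means Cohen–Macaulay.

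### Known results

Crupi and Ficarra [CF1] posed the problem of classifying the graphs whose cover ideals have these properties. They asserted that $J(H)$ has homological linear quotients for every CM very well-covered graph. They conjectured the same for all powers, and asserted this for bipartite and for whiskered graphs [CF1, CF2].

Roy and Saha [RS] disproved these statements: $\mathrm{HS}_k(J(W(C_{2k})))$ has no linear resolution for $k\ge2$. They asked which clique-whiskered graphs have homological linear quotients, and proved the property for three classes:

- CM chordal graphs;
- CM Cameron–Walker graphs;
- clique coronas whose attached cliques all have at least two vertices.

For the last two classes they proved weak polymatroidality. To my knowledge these are the best previous results. No classification was known, even for whiskered or for bipartite graphs.

### New results

A *link* of $H$ is a graph $H-N[F]$, where $F$ is independent and possibly empty. Let $I_k(G)$ be the ideal generated by the products of $k$ pairwise non-adjacent vertices of $G$.

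For a finite poset $P$, the graph $H_P$ has vertices $x_p,y_p$ $(p\in P)$ and edges $x_py_q$ for $p\le q$. These are exactly the CM bipartite graphs without isolated vertices [HH, §9.1]. We use the following terms.

- A subposet $Q$ is *convex* if $q<p<q'$ with $q,q'\in Q$ implies $p\in Q$.
- A *middle* element is one that is neither minimal nor maximal.
- A *crown* is a poset whose comparability graph is a cycle $C_{2k}$, $k\ge 2$. Its graph is $W(C_{2k})$.
- A **$k$-dumbbell** is a poset $Q$ that has a middle element and whose $k$-element antichains are precisely $\operatorname{Min}Q$ and $\operatorname{Max}Q$.

For example, $\{a,b\}<h<\{c,d\}$ is a 2-dumbbell containing no convex crown.

**Theorem A.** *Let $H$ be a CM very well-covered graph.*

1. *For $k\ge1$, the ideal $\mathrm{HS}_k(J(H))$ has a linear resolution if and only if both of the following hold:*
   - *no link of $H$ is $H_Q$ for a $k$-dumbbell $Q$;*
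   - *$I_k(G)$ has a linear resolution whenever $W(G)$ is a link of $H$.*
2. *$J(H)$ has a homological linear resolution if and only if no link of $H$ is a whiskered hole $W(C_m)$, $m\ge4$, or a graph $H_Q$ with $Q$ a dumbbell. In particular, this property does not depend on the field.*

**Theorem B.** *Let $P$ be a finite poset and $\ell\ge1$. Give $P\times[\ell]$ the product order. The following are equivalent.*

1. *$J(H_P)^\ell$ has homological linear quotients.*
2. *$J(H_P)^\ell$ has a homological linear resolution.*
3. *Every $\mathrm{HS}_k(J(H_P)^\ell)$ is linearly presented.*
4. *No convex subposet of $P\times[\ell]$ is a crown or a dumbbell.*
5. *In every convex subposet of $P\times[\ell]$ that is not an antichain, some element has exactly one element below it or exactly one above it.*

*Moreover, for every $s\ge1$ there is a poset $P$ for which these conditions hold exactly when $\ell\le s$.*

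Now let $\pi=(B_1,\dots,B_t)$ partition a graph $G$ into cliques, called *blocks*, and write $\pi(w)=i$ for $w\in B_i$. The clique-whiskered graph $G^\pi$ of Cook and Nagel has a new vertex $v_i$ joined to all of $B_i$, for each $i$. For an induced subgraph $G'$ of $G$, put
$$L_k(G')=\Big(\prod_{w\in\sigma}v_{\pi(w)}:\ \sigma\text{ an independent $k$-set of }G'\Big).$$
Call $B_i$ *free* if $N_G[w]=B_i$ for some $w\in B_i$.

**Theorem C.**

1. *$\mathrm{HS}_k(J(G^\pi))$ has a linear resolution if and only if $L_k(G-N[A])$ has one for every independent set $A$ of $G$. If all these ideals have linear quotients, so does $\mathrm{HS}_k(J(G^\pi))$.*
2. *If the union of the non-free blocks induces a chordal graph, then $J(G^\pi)$ has homological linear quotients.*
3. *Let $H$ be the clique corona obtained from a graph $\Gamma$ by joining each vertex $w_i$ to a new clique $K_{t_i}$. Then $J(H)$ has homological linear quotients if and only if it has a homological linear resolution, if and only if $\Gamma[\{w_i:t_i=1\}]$ is chordal. For $H=W(\Gamma)$, the condition is that $\Gamma$ is chordal.*
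4. *Let $I\ne0$ be any squarefree monomial ideal generated in degree $k\ge2$. There is a clique-whiskered graph $H$ such that $\mathrm{HS}_j(J(H))$ has linear quotients for all $j\neq k$, while $\mathrm{HS}_k(J(H))$ has a linear resolution if and only if $I$ does.*

Part 2 contains the three linear-quotient theorems of [RS]. In those cases the non-free blocks induce a chordal, an edgeless and an empty graph, respectively. Part 4, applied to the ideal of the six-vertex projective plane, gives a clique-whiskered graph whose cover ideal has a homological linear resolution exactly in characteristic $\ne2$.

Two questions are not settled here. For graphs that are neither bipartite nor whiskered, I do not know whether the condition in Theorem A(2) always gives linear quotients. Powers are treated only in the bipartite case.

## 2. Preliminaries

We use Hochster's formulas and the theorems of Reisner, Eagon–Reiner and Fröberg. We also use that an equigenerated ideal with linear quotients has a linear resolution. See [HH] for all of these.

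For a subset $F$ of the set $V$ of variables, put $m_F=\prod_{u\in V\setminus F}u$. For a family $\mathcal F$ of sets of equal size, put $I(\mathcal F)=(m_F:F\in\mathcal F)$.

**Restriction.** Let $I^{\le m}$ be generated by the monomials of $I$ that divide $m$. Its minimal resolution is the part of the minimal resolution of $I$ with multidegrees dividing $m$ [HHZ, Lemma 4.4]. Hence $\mathrm{HS}_k(I^{\le m})=\mathrm{HS}_k(I)^{\le m}$ and $\operatorname{reg}I^{\le m}\le\operatorname{reg}I$. For independent $F$ we have
$$J(H)^{\le m_F}=\Big(\prod_{u\in N(F)}u\Big)\,J(H-N[F]).$$
This gives:

**(R)** *If $\mathrm{HS}_k(J(H))$ has a linear resolution, or is linearly presented, then the same holds for every link of $H$.*

For squarefree $I$ and a squarefree monomial $m\notin I$, we also have $\operatorname{reg}(I:m)\le\operatorname{reg}I$. This follows from Hochster's formula for local cohomology, since taking the colon corresponds to passing to a link.

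**Shedding.** The next fact is the standard step behind vertex decomposability [PB].

**(S)** *Suppose that for every $F\in\mathcal F$ containing $u$ there is $w\notin F$ with $F-u+w\in\mathcal F$. If the ideals of the subfamilies avoiding $u$ and containing $u$ both have linear quotients, then so does $I(\mathcal F)$.*

To see this, list the sets avoiding $u$ first. For $F\ni u$, the colon of their ideal by $m_F$ is $(u)$.

## 3. Proof of Theorem C

By [RS, Theorem 2.4 and Remark 2.6], or by the resolution in [MT], we have $\mathrm{HS}_k(J(G^\pi))=I(\mathcal F)$, where $\mathcal F$ consists of the sets
$$F(A,\sigma)=A\cup\{v_i:i\notin\pi(A\cup\sigma)\}.$$
Here $A$ is independent in $G$, and $\sigma$ is an independent $k$-set of $G-N[A]$.

**Part 1.** Let $I_A$ be generated by the monomials $m_{F(A,\sigma)}$ with $A$ fixed. It is a monomial multiple of $L_k(G-N[A])$, and its generators involve no variable of $A$.

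Order the sets $A$ by increasing size, and let $E$ be the sum of the ideals preceding $I_A$. Every earlier set omits an element of $A$, so $E\subseteq(A)$. For $w\in A$ we have
$$F(A-w,\sigma)=F(A,\sigma)-w+v_{\pi(w)},$$
so $(A)I_A\subseteq E$. It follows that $E:m=(A)$ for each generator $m$ of $I_A$, and that
$$(E+I_A)/E\cong I_A/(A)I_A.$$
The first fact shows that linear-quotient orders of the $I_A$ can be concatenated. The displayed quotient has the same regularity as $I_A$, because the variables in $A$ form a regular sequence on $I_A$. This proves both sufficiency statements.

Conversely, suppose $I(\mathcal F)$ has a linear resolution. By Eagon–Reiner, the complex $\Delta$ with facets $\mathcal F$ is CM. Fix $A$ with $I_A\neq0$. Let $\Lambda=\operatorname{lk}_\Delta A$, and let $\Sigma\subseteq\Lambda$ be generated by the sets $F(A,\sigma)\setminus A$. These complexes are pure of the same dimension.

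The map $w\mapsto v_{\pi(w)}$, $v_i\mapsto v_i$ sends each facet $F(A',\sigma)\setminus A$ of $\Lambda$ bijectively onto $F(A,\sigma)\setminus A$. It is therefore a retraction $\Lambda\to\Sigma$ that is injective on each face. So it retracts $\operatorname{lk}_\Lambda T$ onto $\operatorname{lk}_\Sigma T$ for every $T\in\Sigma$. By Reisner's criterion $\Sigma$ is CM. By Eagon–Reiner, $L_k(G-N[A])$ has a linear resolution.

**Part 2.** After empty blocks are discarded, the hypothesis passes to $G-B_i$ and to $G-N[w]$, for any $i$ and $w$. Indeed, a vertex witnessing that another block is free survives and remains a witness. The hypothesis therefore passes to every $G-N[A]$. By Part 1 it suffices to prove the following lemma, which is due to Moradi [M] for chordal graphs with singleton blocks.

**Lemma 3.1.** *Under the hypothesis of Part 2, every $L_k(G)$ has linear quotients. In particular, $I_k(G)$ has linear quotients when $G$ is chordal.*

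*Proof.* Induct on $|V(G)|$. We may assume that $k\ge1$ and $G\neq\emptyset$. There is a simplicial vertex $w$, because either some block is free or $G$ is chordal. Let $i=\pi(w)$.

An independent set meets the clique $N[w]\supseteq B_i$ at most once. Hence
$$L_k(G)=v_iL_{k-1}(G-N[w])+L_k(G-B_i),\qquad L_k(G-B_i)\subseteq L_{k-1}(G-N[w]).$$
Both summands have linear quotients by induction. The colon of the first by any generator of the second is $(v_i)$, so the two orders can be concatenated. ∎

**Part 3.** Choose $v_i\in K_{t_i}$ and put $B_i=\{w_i\}\cup(K_{t_i}-v_i)$, so that $H=G^\pi$. The blocks with $t_i\ge2$ are free, and Part 2 gives sufficiency.

For necessity, let $A$ contain one vertex of $K_{t_i}-v_i$ for each $t_i\ge2$. Then $G-N[A]=\Gamma[\{w_i:t_i=1\}]$, and $L_2(G-N[A])$ is the edge ideal of its complement. Part 1 and Fröberg's theorem show that this graph is chordal.

**Part 4.** Let $I$ have variables $v_1,\dots,v_t$. Let $\mathcal S$ consist of the supports of its generators together with all $(k-1)$-subsets of $[t]$. Let $G$ be the complete multipartite graph with one part $\{(S,i):i\in S\}$ for each $S\in\mathcal S$. Setting $\pi(S,i)=i$ gives a clique partition.

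For $A\ne\emptyset$ the graph $G-N[A]$ is edgeless, so Lemma 3.1 applies to it. The ideal $L_j(G)$ is the squarefree Veronese ideal for $j<k$, equals $I$ for $j=k$, and is zero for $j>k$. Now apply Part 1. ∎

## 4. Proof of Theorem A

### 4.1 Cubes

Write $u\sim v$ for adjacency. We use the structure theorem of Crupi, Rinaldo and Terai [CRT], as restated in [CF1, §1]. It says that $H$ has a perfect matching $x_1y_1,\dots,x_ny_n$ with the following properties, where $u^*$ denotes the partner of $u$. The $y_i$ are independent, $x_i\sim y_j$ implies $i\le j$, and
$$u\sim v\ \text{ and }\ v^*\sim w\quad\Longrightarrow\quad u\sim w.\tag{1}$$
Consequently, the relation "$u\le v$ if and only if $u\sim v^*$" is a partial order on $V(H)$, and $*$ reverses it.

A *transversal* is a set containing exactly one vertex of each matching edge. For an independent set $F$, let $\sigma(F)\subseteq[n]$ index the matching edges that $F$ misses. Call $F$ a *cube*, of dimension $|\sigma(F)|$, if every transversal containing $F$ is independent. Equivalently, $H-N[F]$ is the disjoint union of the matching edges indexed by $\sigma(F)$.

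A cube $F$ determines the face $[F]$ of $[0,1]^n$ on which $t_i=0$ for $x_i\in F$ and $t_i=1$ for $y_i\in F$. Larger sets give smaller faces. These faces form a cubical complex. It is the Sageev–Roller complex of the above order [Ro], although we will not need that theory.

The next lemma can be read off from the known minimal resolutions [KTY, CF1]. We include a short proof.

**Lemma 4.1.** *$\mathrm{HS}_k(J(H))$ is generated by the monomials $m_F$ with $F$ a $k$-cube. They have degree $n+k$.*

*Proof.* By Hochster's formula, the shifts are of the form $m_F$ with $F$ independent, and
$$\beta_{k,m_F}(J(H))=\dim\widetilde H_{k-1}(\operatorname{Ind}H'),\qquad H'=H-N[F],$$
where $\operatorname{Ind}$ denotes the independence complex.

If $u\in H'$ and $u^*\notin H'$, then $u^*\in N(F)$. By (1), $u$ is isolated in $H'$, so $\operatorname{Ind}H'$ is a cone. We may therefore assume that $V(H')$ is closed under $*$.

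If $H'$ has only matching edges, then $F$ is a cube and $\operatorname{Ind}H'$ is a sphere of dimension $|\sigma(F)|-1$.

Otherwise there are $u<v$ in $V(H')$ with $u$ minimal and $v$ maximal there. Then $v$ and $u^*$ are leaves of $H'$, and $u\sim v^*$. In $\operatorname{Ind}H'$, the link of $u$ is a cone with apex $v$, and the deletion of $u$ is a cone with apex $u^*$. So $\operatorname{Ind}H'$ is acyclic. ∎

In $H_Q$, the transversal $\{y_q:q\in E\}\cup\{x_q:q\notin E\}$ is independent exactly when $E$ is a down-set. Hence the cubes of $H_Q$ are the sets
$$(D,\tau,U):=\{y_q:q\in D\}\cup\{x_q:q\in U\},\tag{2}$$
where $Q=D\sqcup\tau\sqcup U$, the set $D$ is a down-set, $\tau$ is an antichain and $U$ is an up-set. Every antichain $\tau$ occurs: take for $D$ the elements strictly below some element of $\tau$.

**Lemma 4.2.** *If $Q$ is a $k$-dumbbell or a crown with $2k$ elements, then $\mathrm{HS}_k(J(H_Q))$ is not linearly presented.*

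*Proof.* The crown case is the example of [RS]. In both cases the only $k$-antichains are $\operatorname{Min}Q$ and $\operatorname{Max}Q$. By (2), the only $k$-cubes are $\{x_q:q\notin\operatorname{Min}Q\}$ and $\{y_q:q\notin\operatorname{Max}Q\}$. They are disjoint and have size $|Q|-k\ge2$. So the ideal has two generators, and the syzygy between them is not linear. ∎

Necessity in Theorem A(1) now follows from (R), Lemma 4.2, and Theorem C(1) with singleton blocks and $A=\emptyset$.

### 4.2 The union of the large cubes

Fix $k\ge1$. For $F\subseteq V(H)$, define
$$Z(F)=\bigcup\{[C]:\ C\supseteq F\text{ is a cube of dimension at least }k\}.$$

**Lemma 4.3.** *If no link of $H$ is $H_Q$ for a $k$-dumbbell $Q$, then every $Z(F)$ is empty or connected.*

*Proof.* Suppose not, and choose $F$ inclusion-maximal with $Z(F)$ disconnected. All cubes in this proof contain $F$. Every component of $Z(F)$ contains a $k$-cube.

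If two $k$-cubes $A,B$ lie in different components, then $Z(A\cap B)\subseteq Z(F)$ is disconnected. By maximality,
$$A\cap B=F.\tag{3}$$

There is no $(k+1)$-cube $C$. If there were, choose a $k$-cube $B$ in another component, an index $i\in\sigma(C)\setminus\sigma(B)$, and $u\in B\cap\{x_i,y_i\}$. The $k$-cubes $C+u$ and $B$ would violate (3).

Fix $k$-cubes $A,B$ in different components, and put $Q=\sigma(F)$. By (3), we can rename the endpoints of the matching edges in $Q$ so that $A\setminus F$ consists of $x$'s and $B\setminus F$ of $y$'s. The transversals $F\cup\{x_q:q\in Q\}$ and $F\cup\{y_q:q\in Q\}$ contain $A$ and $B$ respectively, so they are independent. Therefore $H-N[F]=H_Q$, where $p\le q$ means $x_p\le x_q$. The cubes containing $F$ correspond to the cubes (2). In particular, $Q$ has no antichain of size $k+1$.

For $A$ we have $D=\emptyset$, so $\sigma(A)\subseteq\operatorname{Min}Q$. Hence $\sigma(A)=\operatorname{Min}Q$. Likewise $\sigma(B)=\operatorname{Max}Q$.

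Let $(D,\tau,U)$ be any $k$-cube. Suppose it is not in the component of $A$. By (3), $U\subseteq\operatorname{Min}Q$. Since $U$ is an up-set, its elements are isolated in $Q$. So $\tau\cup U$ is an antichain, which forces $U=\emptyset$. Thus $\tau$ is an up-set, and $\tau=\operatorname{Max}Q$. Symmetrically, if the cube is not in the component of $B$, then $\tau=\operatorname{Min}Q$. So $Q$ has no other $k$-antichains.

Finally, if $Q$ had no middle element, then $Q=\sigma(A)\cup\sigma(B)$, and the faces $[A]$ and $[B]$ would meet. Hence $Q$ is a $k$-dumbbell, a contradiction. ∎

We next pass from connectedness to acyclicity. For $Z\subseteq[0,1]^n$ and $\sigma\subseteq[n]$, put
$$Z^\sigma=\{t\in Z:t_i=\tfrac12\text{ for all }i\in\sigma\}.$$
The following argument is familiar from the theory of lopsided sets [L].

**Lemma 4.4.** *Let $Z$ be a union of faces of $[0,1]^n$. If every $Z^\sigma$ is empty or connected, then $Z$ is empty or acyclic.*

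*Proof.* Induct on $n$; the case $n=0$ is trivial. Let $Z_0,Z_{1/2},Z_1\subseteq[0,1]^{n-1}$ be the slices of $Z$ at $t_n=0,\frac12,1$. They are unions of faces, and $Z_{1/2}\subseteq Z_0\cap Z_1$. For $\sigma\subseteq[n-1]$,
$$Z^\sigma=(Z_0^\sigma\times\{0\})\cup(Z_{1/2}^\sigma\times[0,1])\cup(Z_1^\sigma\times\{1\}).$$

The slice $Z_{1/2}$ satisfies the hypothesis. If $Z_{1/2}^\sigma\neq\emptyset$, the middle cylinder is connected and meets only one component of each end. Both ends are then connected, because $Z^\sigma$ is. If $Z_{1/2}^\sigma=\emptyset$, one end is empty and the other is $Z^\sigma$.

So all three slices satisfy the hypothesis, and by induction each is empty or acyclic. If $Z_{1/2}=\emptyset$, then $Z$ is one of the two ends. Otherwise Mayer–Vietoris shows that $Z$ is acyclic. ∎

**Lemma 4.5.** *If every $Z(F)$ is empty or connected, then every $Z(F)$ is empty or acyclic.*

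*Proof.* We verify the hypothesis of Lemma 4.4. Let $p,p'\in Z(F)^\sigma$. Choose cubes $C,C'\supseteq F$ of dimension at least $k$ with $p\in[C]$ and $p'\in[C']$. Then $\sigma\subseteq\sigma(C)\cap\sigma(C')$. Put $F'=C\cap C'$.

We claim that each matching edge $uu^*$ indexed by $\sigma$ is a connected component of $H-N[F']$. It lies in this graph because $C$ is a cube. Let $w$ be any other vertex of the graph. Then $w^*\notin F'$, say $w^*\notin C$. So $C\cup\{u,w\}$ lies in a transversal containing $C$, and $u\not\sim w$. The same holds for $u^*$, which proves the claim.

Consequently, if we take a cube containing $F'$ and delete its vertices indexed by $\sigma$, we again get a cube containing $F'$. So the map that sets $t_i=\frac12$ for $i\in\sigma$ sends the connected set $Z(F')$ into $Z(F)^\sigma$. It fixes $p$ and $p'$. Hence $Z(F)^\sigma$ is connected. ∎

### 4.3 Sufficiency

Assume both conditions of Theorem A(1). For a cube $C$, put
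$$\mathfrak a_C=(m_{C'}:\ C'\subseteq C\text{ is a cube of dimension at least }k),\qquad M_j=\bigoplus_{\dim C=j}\mathfrak a_C.$$
If $[C_1]$ is a face of $[C]$, then $\mathfrak a_C\subseteq\mathfrak a_{C_1}$. These inclusions, with the cubical boundary signs, give a multigraded complex
$$0\to M_n\to\dots\to M_1\to M_0\to\mathrm{HS}_k(J(H))\to0.\tag{4}$$

Let $m$ be a monomial, and let $F$ be the set of variables not dividing it. Then $m\in\mathfrak a_C$ if and only if $[C]\subseteq Z(F)$. Also, $m\in\mathrm{HS}_k(J(H))$ if and only if $Z(F)\ne\emptyset$. So in multidegree $m$, the complex (4) is either zero or the augmented cellular chain complex of the nonempty set $Z(F)$. By Lemmas 4.3 and 4.5, (4) is exact.

We claim that $\operatorname{reg}\mathfrak a_C\le n+j+k$ for every $j$-cube $C$. If $j\ge k$, then $\mathfrak a_C=(m_C)$, which has regularity $n+j$.

Suppose $j<k$, and choose a transversal $T\supseteq C$. Let $G$ be the subgraph induced on the vertices $u\notin T$ whose only neighbour in $T$ is $u^*$. The link of $T\setminus V(G)^*$ is $W(G)$, so $\operatorname{reg}I_k(G)\le k$ by assumption.

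The cubes contained in $T$ are the sets $T\setminus\rho^*$ with $\rho$ independent in $G$. Write $C=T\setminus\rho^*$, where $|\rho|=j$. Then
$$\mathfrak a_C=m_C\cdot I_{k-j}(G-N[\rho]),$$
where the second factor is written in the variables $u^*$. The ideal $I_{k-j}(G-N[\rho])$ is the restriction of $I_k(G):\prod_{u\in\rho}u$ to the variables of $G-N[\rho]$. By Section 2, its regularity is at most $k$. This proves the claim.

Exactness of (4) now gives
$$\operatorname{reg}\mathrm{HS}_k(J(H))\le\max_j(\operatorname{reg}M_j-j)\le n+k.$$
The ideal is generated in degree $n+k$, so it has a linear resolution. This proves Theorem A(1).

For Theorem A(2), note first that $J(H)$ itself has a linear resolution, by Eagon–Reiner. By Fröberg's theorem, $I_2(C_m)$ has no linear resolution for $m\ge4$. So A(1) gives necessity.

Conversely, suppose neither obstruction occurs, and let $W(G)$ be a link of $H$. For every induced subgraph $G'$ of $G$, the graph $W(G')$ is also a link of $H$: add to the independent set the whisker tips at the vertices outside $G'$. So $G$ is chordal. Lemma 3.1 and A(1) finish the proof. ∎

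## 5. Proof of Theorem B

In this section, "below" and "above" are strict. Call a poset *stuck* if it has a middle element, and every middle element has at least two elements below it and at least two above it. Consider the condition

**(★)** *No convex subposet of $P$ is a crown or is stuck.*

If $P$ has no convex crown, then every convex subposet without middle elements has a forest as its comparability graph. Otherwise a shortest cycle would be a convex crown.

**Lemma 5.1.** *If $P$ has no convex crown or dumbbell, then $P$ satisfies* (★).

*Proof.* Suppose not, and let $Q$ be a minimal stuck convex subposet. Put $X=\operatorname{Min}Q$ and $Y=\operatorname{Max}Q$.

Every middle element $h$ lies above at least two elements of $X$. To see this, take $h'\le h$ minimal in $Q\setminus X$. It is a middle element, and everything below it is in $X$.

Every element of $X\cup Y$ is comparable to a middle element, since otherwise deleting it would leave a stuck convex subposet. Hence $X\cap Y=\emptyset$, and every element outside $X$ lies above at least two elements of $X$.

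*Claim.* If $R\subsetneq Q$ is a down-set containing $X$, then every antichain $\tau\neq X$ of $R$ satisfies $|\tau|<|X|$.

We induct on $|R|$. Suppose $R$ has a middle element. Since $R$ is not stuck, some middle element $h$ of $R$ has exactly one element $a$ above it in $R$. Then $R-a$ is a down-set containing $X$. If $a\notin\tau$, apply the induction hypothesis to $\tau$. Otherwise apply it to $\tau-a+h$, which is an antichain of the same size and differs from $X$.

Suppose instead that $R$ has no middle element, so its comparability graph is a forest. We may assume that $S=\tau\setminus X$ is nonempty. Let $N(S)\subseteq X$ be its set of neighbours. Counting the edges between $S$ and $N(S)$ gives
$$2|S|\le|S|+|N(S)|-1.$$
Thus $|\tau|\le|S|+|X|-|N(S)|<|X|$. This proves the claim.

An antichain $\tau\notin\{X,Y\}$ omits some $b\in Y$. The claim with $R=Q-b$ gives $|\tau|<|X|$. Taking $\tau=Y-b$ gives $|Y|\le|X|$, and by symmetry $|X|=|Y|$. So $Q$ is an $|X|$-dumbbell, a contradiction. ∎

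**Lemma 5.2.** *If $P$ satisfies* (★)*, then $J(H_P)$ has homological linear quotients.*

*Proof.* Call a set
$$M\subseteq\{x_p:p\in\operatorname{Min}P\}\cup\{y_p:p\in\operatorname{Max}P\}$$
*admissible* if it contains no pair $x_p,y_p$. Let $\mathcal C(P,M)$ be the family of $k$-cubes of $H_P$ disjoint from $M$. We show that its ideal has linear quotients for every admissible $M$. The case $M=\emptyset$ is the lemma.

We induct on $|P|$ and, for fixed $P$, downwards on $|M|$. The setting is symmetric under reversing the order and exchanging $x$ with $y$.

First, for any vertex $u$, the subfamily containing $u$ has an ideal with linear quotients. Say $u=x_p$, and let $P'=P\setminus\{q:q\ge p\}$. By (2), the subfamily is either empty or obtained by adding $\{x_q:q\ge p\}$ to each member of $\mathcal C(P',M\cap V(H_{P'}))$. So induction applies.

To use (S), it therefore remains to check the exchange condition and to identify the subfamily avoiding $u$.

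*Case 1: $M+u$ is admissible for some $u\notin M$.* Say $u=x_p$ with $p$ minimal. Then $y_p\notin M$, and in any cube containing $x_p$ we may replace $x_p$ by $y_p$. The subfamily avoiding $u$ is $\mathcal C(P,M+u)$. Apply (S) and induction.

*Case 2: $M$ is maximal and $P$ has a middle element.* By (★) and symmetry, some middle element $h$ has exactly one element $a$ below it. Then $x_a\in M$, while $y_a,x_h,y_h\notin M$.

Let $(D,\tau,U)\in\mathcal C(P,M)$ contain $x_h$. Then $h\in U$ and $a\notin U$.

- If $a\in D$, move $h$ to $D$. This replaces $x_h$ by $y_h$.
- If $a\in\tau$, move $a$ to $D$ and $h$ to $\tau$. This replaces $x_h$ by $y_a$. The set $\tau-a+h$ is an antichain, because only $a$ lies below $h$ and everything above $h$ lies in $U$.

In both cases the result is in $\mathcal C(P,M)$.

Every cube avoiding $x_h$ contains $y_a$. After removing $y_a$, the subfamily avoiding $x_h$ becomes $\mathcal C(P-a,\,M-x_a+x_h)$. The new set is admissible, because $h$ is minimal in $P-a$. Apply (S) with $u=x_h$, and induction.

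*Case 3: $M$ is maximal and $P$ has no middle element.* Then $M$ is a transversal and $H_P=W(G)$, where $G=H_P[M]$. This graph is the comparability graph of $P$, so it is a forest. The members of $\mathcal C(P,M)$ are the sets $M^*\setminus\rho^*$ with $\rho$ an independent $k$-set of $G$. Their ideal is a monomial multiple of a copy of $I_k(G)$, and Lemma 3.1 applies. ∎

### The equivalences for $\ell=1$

The implications 1⇒2⇒3 are standard, and Lemmas 5.1 and 5.2 give 4⇒1.

*3⇒4.* Let $Q\subseteq P$ be convex. Let $D$ be the set of elements outside $Q$ that lie below some element of $Q$, and let $U=P\setminus(Q\cup D)$. Then $D$ is a down-set and $U$ is an up-set. So $H_Q$ is the link of $\{y_p:p\in D\}\cup\{x_p:p\in U\}$. Now use (R) and Lemma 4.2.

*4⇒5.* A convex subposet with a middle element is not stuck, by Lemma 5.1, so it has the required element. A convex subposet without middle elements that is not an antichain has as comparability graph a forest with an edge. A leaf is then the required element.

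*5⇒4.* A crown violates condition 5. Suppose that in a dumbbell $Q$ some element $h$ has exactly one element $a$ below it. Then $\operatorname{Min}Q-a+h$ is an antichain of size $|\operatorname{Min}Q|$, so it equals $\operatorname{Max}Q$. Thus $h$ is the only maximal element that is not isolated, and every middle element lies below $h$. This is impossible, since $a$ is minimal. The dual argument applies to elements with exactly one element above them. So dumbbells also violate condition 5.

### Powers

We use a polarization observed in [CF1, §4]. The ideal $J(H_P)^\ell$ is generated by the monomials $\prod_p x_p^{f(p)}y_p^{\ell-f(p)}$, where $f:P\to\{0,\dots,\ell\}$ is order-reversing. These maps correspond to the down-sets $\{(p,j):j\le f(p)\}$ of $P\times[\ell]$. Polarizing by
$$x_p^r\mapsto x_{(p,1)}\cdots x_{(p,r)},\qquad y_p^r\mapsto y_{(p,\ell)}\cdots y_{(p,\ell-r+1)}$$
therefore gives $J(H_{P\times[\ell]})$.

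Polarization preserves graded Betti numbers and commutes with $\mathrm{HS}_k$ [HMRZ, Proposition 1.14]. A linear-quotient order of a polarization is also one for the original ideal. The equivalences for general $\ell$ now follow from the case $\ell=1$.

### The first failure can occur at any power

Let $P$ consist of the two chains
$$\hat0<a_1<\dots<a_s<\hat1,\qquad \hat0<b_1<\dots<b_s<\hat1,$$
ranked so that $\hat0$ has rank $0$.

In $P\times[s+1]$, the elements $(p,j)$ with $\operatorname{rank}p+j\in\{s+1,s+2\}$ form a convex crown. It is the union of the path
$$(\hat0,s+1)<(a_1,s+1)>(a_1,s)<(a_2,s)>\dots>(a_s,1)<(\hat1,1)$$
and the corresponding path for the $b_i$. So condition 4 fails for every $\ell\ge s+1$.

Conversely, suppose a convex subposet $Q\subseteq P\times[\ell]$ violates condition 5. Then the set of elements of $Q$ below a given element of $Q$ is never a nonempty chain. The same holds for the set above it.

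Call $p\notin\{\hat0,\hat1\}$ *interior*. Its down-set and up-set in $P$ are chains. Let $p^-$ and $p^+$ be its lower and upper covers. Convexity now gives four rules for interior $p$:

| If $Q$ contains | then $Q$ contains | since otherwise these form a chain |
|---|---|---|
| $(p,j),(p,j+1)$ | $(p^-,j+1)$ | the elements below $(p,j+1)$ |
| $(p,j),(p,j+1)$ | $(p^+,j)$ | the elements above $(p,j)$ |
| $(p,j),(p^+,j)$ | $(p,j+1)$ | the elements above $(p,j)$ |
| $(p^-,j),(p,j)$ | $(p,j-1)$ | the elements below $(p,j)$ |

The poset $Q$ is not a disjoint union of chains, so it has a cover relation that changes the first coordinate. One of the two first coordinates is interior. By the last two rules and symmetry, $Q$ contains a pair $(a_i,j),(a_i,j+1)$.

Alternating the first and third rules gives $(a_1,j+i)\in Q$. Alternating the second and fourth gives $(a_s,j+i-s)\in Q$. The second coordinates differ by $s$, so $\ell\ge s+1$. This completes the proof of Theorem B. ∎
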